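# Equivalence of Boothby–Wang contact manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that two Zoll contact forms which define the same contact structure on a closed 5-manifold have the same volume. Their bases have the same fundamental group, intersection form, symplectic class and first Chern class. In particular, simply connected bases are homeomorphic. If moreover $c_1\cdot[\omega]>0$, the two forms differ by a diffeomorphism. We obtain a similar comparison in every dimension when $[\omega]-c_1$ is non-negative on the holomorphic spheres of both bases.

## 1. Introduction

Boothby and Wang [BW] associated with every closed integral symplectic manifold $(B,\omega)$ a circle bundle $\pi:M\to B$ and a contact form $\alpha$ on $M$ with $d\alpha=\pi^*\omega$. The forms obtained in this way are the *Zoll forms*, that is, those whose Reeb flow is a free action of $\mathbb R/\mathbb Z$. They are the local maximizers of the systolic ratio [AB], and their systolic ratio is the reciprocal of the volume $\int_B\omega^n$, where $\dim B=2n$.

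The form $\alpha$ determines $(B,\omega)$. Here we ask how much of $(B,\omega)$ is determined by the contact structure $\xi=\ker\alpha$ alone. Equivalently, we compare the bases $B$ and $B'$ of two Zoll forms $\alpha$ and $\alpha'$ with the same kernel.

The closest earlier results are the following.

a) In dimension three, two Zoll forms on the same manifold differ by a diffeomorphism (Benedetti and Kang [BK]).

b) In dimension five, a simply connected $M$ is determined as an almost contact manifold by $b_2(B)$ and the divisibility of $c_1(\xi)$. Using contact homology, Hamilton [Ha] showed that for such $M$ the divisibilities of $c_1(B)$ and $c_1(B')$ are equal or are both at most $3$.

c) Lerman [Le2] asked whether the bundles over $S^2\times S^2$ with coprime areas $(a,b)$ and fixed difference $a-b$ are contactomorphic. Pati [Pa] and Boyer and Pati [BP] distinguished these, and some related toric examples, by Morse–Bott contact homology.

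Our main result (Theorem 5.4) holds for all closed 5-manifolds, with no assumption on the bases. It states that *there is an isomorphism $H^2(B;\mathbb Z)\to H^2(B';\mathbb Z)$, compatible with the projections, which preserves the intersection form, the symplectic class and the first Chern class.* We also show that $\pi_1(B)\cong\pi_1(B')$ in every dimension (Corollary 3.4).

Thus in dimension five the systolic ratio of a Zoll form is an invariant of its contact structure. So is the homeomorphism type of the base, if it is simply connected. If moreover $c_1(B)\cdot[\omega]>0$, as for all toric bases, the Zoll form is unique up to a diffeomorphism (Theorem 6.2).

In higher dimensions we assume that $[\omega]-c_1$ is non-negative on the holomorphic spheres of both bases. This holds for all large multiples of any integral symplectic form. We prove that the two bases then have the same volume, the same first Chern class and the same rational cohomology subring generated by $H^2$ (Theorem 4.4). Applications to links of cones and to homogeneous contact manifolds are given in §6.

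For the proof we glue the negative disc bundle over $B$ to the positive disc bundle over $B'$. The resulting closed symplectic manifold has a non-zero count of spheres which pass through a given point and meet $B'$ once. Associativity of the quantum product, applied to an extremal class of such spheres, gives relations between the cup products of $B$ and $B'$.

Studying a filling through the spheres in a cap goes back to Eliashberg, Floer and McDuff [Mc1]. Moving a divisor class between marked points is the idea of the reconstruction theorems in [KM] and [LP]. The passage from relative to absolute invariants in §2.3 is due to Maulik and Pandharipande [MP] and to Hu, Li and Ruan [HLR].

We do not know whether in dimension five the two bases are always diffeomorphic. In higher dimensions, apart from Corollary 3.4, we claim nothing when the positivity assumption fails for both bases.

## 2. Preliminaries

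### 2.1 Zoll forms and their bases

Throughout, $(M,\xi)$ is a closed connected cooriented contact manifold of dimension $2n+1\ge5$. Contact forms and contactomorphisms respect the coorientation. A contactomorphism which reverses it is covered by replacing $(\alpha',\omega')$ with $(-\alpha',-\omega')$. Cohomology has rational coefficients unless others are indicated.

Let $\alpha$ be a Zoll form for $\xi$, with quotient map $\pi:M\to B$ and $\pi^*\omega=d\alpha$. We denote by $e\in H^2(B;\mathbb Z)$ minus the Euler class of $\pi$. It is an integral lift of $[\omega]$, and
$$\operatorname{vol}(\alpha)=\int_M\alpha\wedge(d\alpha)^n=\int_Be^n>0 .$$
The Gysin sequence shows that $\pi^*:H^1(B;\mathbb Z)\to H^1(M;\mathbb Z)$ is an isomorphism, and that
$$0\to\mathbb Z e\to H^2(B;\mathbb Z)\xrightarrow{\pi^*}H^2(M;\mathbb Z)\to H^1(B;\mathbb Z)\xrightarrow{\ e\ }H^3(B;\mathbb Z)\tag{2.1}$$
is exact. The objects attached to a second Zoll form $\alpha'$ for $\xi$ carry a prime.

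**Definition 2.1.** The base $(B,\omega)$ is *adjoint-nef* if it has a compatible almost complex structure $J_B$ such that $c_1(B)(C)\le e(C)$ for every $J_B$-holomorphic sphere $C$.

This holds if $B$ is symplectically aspherical, if $c_1(B)=0$, or if $(B,L)$ is a polarized projective manifold with $K_B+L$ nef. It also holds for $(B,k\omega)$ with $k$ large. Indeed, if the form $\sigma$ represents $c_1(B)$, then $k\omega-\sigma$ is eventually positive on all complex tangent lines.

### 2.2 Gromov–Witten invariants of genus zero

Let $(X,\Omega)$ be a closed connected symplectic manifold. We write $\langle\gamma_1,\dots,\gamma_k\rangle_A$ for its genus zero Gromov–Witten invariants in a class $A\in H_2(X;\mathbb Z)$. Insertions are always homogeneous, $\Gamma$ denotes a possibly empty list of insertions, and $\mathrm{pt}$ is the class of a point. Let $T_\mu,T^\mu$ be Poincaré dual bases of $H^*(X)$.

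We use the following standard properties (see [KM], [FO], [Ru], [HLR]).

**(G1)** The invariants are graded symmetric and do not change under deformations of $\Omega$. They vanish unless
$$\sum_i(\deg\gamma_i-2)=\dim X-6+2c_1(A).$$

**(G2)** Let $J$ be any compatible almost complex structure. If $\langle\gamma_1,\dots,\gamma_k\rangle_A\neq0$, then there are $J$-holomorphic stable maps of genus zero in the class $A$. Moreover, no $\gamma_i$ restricts to zero on an open set which contains all their images.

**(G3)** For $A=0$ only the three-point invariants can be non-zero, and they are the triple cup products. For $A\ne0$, an insertion of degree $0$ or $1$ gives zero, and $\langle h,\Gamma\rangle_A=h(A)\langle\Gamma\rangle_A$ for $h\in H^2(X)$.

**(G4)** Put
$$[a,b\mid c,d]=\sum\pm\langle a,b,\Gamma_1,T_\mu\rangle_{A_1}\langle T^\mu,c,d,\Gamma_2\rangle_{A_2},$$
where the sum is over $\mu$, over $A=A_1+A_2$ and over $\Gamma=\Gamma_1\sqcup\Gamma_2$. Then $[a,b\mid c,d]=\pm[a,c\mid b,d]$. All signs come from permuting classes of odd degree.

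A class $A\ne0$ is called *uniruled* if $\langle\mathrm{pt},\Gamma\rangle_A\neq0$ for some $\Gamma$. Descendant insertions $\tau_k\gamma$ are needed only in this section.

**Lemma 2.2** (cf. [HLR]). *If $A\neq 0$ and $\langle\mathrm{pt},\tau_{k_1}\gamma_1,\dots,\tau_{k_l}\gamma_l\rangle_A\ne0$, then there is a uniruled class $A'$ with $\Omega(A')\le\Omega(A)$.*

*Proof.* We use induction on $\sum k_i$ and may assume $k_1>0$. Choose $h\in H^2(X)$ with $h(A)\ne0$. By the divisor equation, either an invariant of the same kind with smaller $\sum k_i$ is non-zero, or $\langle h,\mathrm{pt},\tau_{k_1}\gamma_1,\dots\rangle_A\neq0$. In the first case we are done. In the second, the topological recursion relation gives a non-zero product
$$\langle\tau_{k_1-1}\gamma_1,\dots,T_\mu\rangle_{A_1}\langle T^\mu,h,\mathrm{pt},\dots\rangle_{A_2},\qquad A_1+A_2=A .$$
Here $A_2\neq0$, because $h\cup\mathrm{pt}=0$, and $\Omega(A_2)\le\Omega(A)$. The induction hypothesis applies to the second factor. ∎

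### 2.3 Uniruled classes and symplectic cuts

Suppose that a symplectic cut [Le1] divides a closed symplectic manifold $Y$ into two pieces $X$ and $Z$ with common divisor $N$. Let $q:Y\to X\cup_NZ$ be the collapsing map. A relative insertion $(s,\delta)$ means contact of order $s$ with $N$, constrained by $\delta\in H^*(N)$.

Fix $F\in H_2(Y;\mathbb Z)$ and some insertions, each supported in $X\setminus N$ or in $Z\setminus N$. A *splitting* of $F$ is a tree with the following data.

- Each vertex $v$ is assigned to $X$ or $Z$, and adjacent vertices are assigned to different pieces.
- Each vertex has a homology class $A_v$ in its piece, and $\sum A_v=q_*F$.
- The edges have positive integer weights, whose sum at $v$ is $A_v\cdot N$.
- Each insertion is attached to a vertex of the piece which supports it.

The areas of the classes $A_v$ add up to the area of $F$.

**Theorem 2.3** ([LR], [IP]; for descendants see [HLR], [HR]). *The sum of the genus zero invariants of $Y$ with the given insertions, over all classes $A$ with $q_*A=q_*F$, equals a sum over the splittings of $F$. Up to a non-zero combinatorial factor, a splitting contributes the product of the genus zero relative invariants of its vertices. The contact orders are the weights, and the diagonal class of $N$ is inserted at each edge.*

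A non-zero class $A_v$ with a non-zero relative invariant is represented by holomorphic curves, so it has positive area.

Let $\mathbb P\to N$ be the projective completion of the normal bundle of $N$ in $X$. Let $\iota$ be its zero section, and let $\varepsilon$ be the first Chern class of the normal bundle.

**Theorem 2.4** ([MP, §1.2], [HLR]). *The genus zero invariants of $\mathbb P$ relative to the section at infinity, in $s$ times the fibre class and with one relative point, have the form*
$$\langle\tau_{k_1}\iota_*\delta_1,\dots,\tau_{k_l}\iota_*\delta_l\mid(s,\delta)\rangle=\kappa\int_N\delta_1\cdots\delta_l\,\delta\,\varepsilon^{\,k_1+\dots+k_l-s+1}.$$
*The constant $\kappa$ depends only on $s,k_1,\dots,k_l$. It vanishes if the exponent is negative. It equals $1$ if $l=0$ and $s=1$, and it is non-zero if $l=1$ and $k_1=s-1$.*

The next statement comes from the correspondence between relative and absolute invariants in [MP] and [HLR]. We include the argument because we need the bound on the area.

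**Proposition 2.5.** *Suppose that $F$ has positive area and that $\sum_{q_*A=q_*F}\langle\mathrm{pt}\rangle^Y_A\ne0$. Then $X$ has a uniruled class whose area is at most that of $F$.*

*Proof.* Apply Theorem 2.3 with the point in $X\setminus N$. The vertex carrying the point in a contributing splitting gives a non-zero relative invariant
$$\langle\mathrm{pt}\mid(s_1,\delta_1),\dots,(s_l,\delta_l),(1,1),\dots,(1,1)\rangle_A^{X,N},\qquad A\neq0,\tag{2.2}$$
where $\Omega(A)$ is at most the area of $F$. Among all non-zero invariants written in the form (2.2), choose one for which $(\Omega(A),\,l,\,\sum s_i)$ is lexicographically least. By Lemma 2.2 it suffices to prove that
$$\langle\mathrm{pt},\tau_{s_1-1}\iota_*\delta_1,\dots,\tau_{s_l-1}\iota_*\delta_l\rangle^X_A\neq0,\tag{2.3}$$
where $\iota$ also denotes the inclusion of $N$ in $X$.

Cut $X$ along the boundary of a thin tubular neighbourhood of $N$. The pieces are $\mathbb P$ and a deformation of $(X,N)$. Projecting $\mathbb P$ to $N$ gives a left homotopy inverse of the collapsing map, so Theorem 2.3 computes the single invariant (2.3). We put the point on the side of $X$ and the other insertions on the side of $\mathbb P$.

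Consider a contributing splitting. The class $A$ is the sum of the classes of the $X$-vertices and of the projections of the classes of the $\mathbb P$-vertices. Such a projection has positive area unless the class is a multiple of the fibre. By minimality, the vertex carrying the point already has area at least $\Omega(A)$. Hence it is the only $X$-vertex and its class is $A$. All other vertices are leaves in multiples of the fibre class.

By Theorem 2.4, a leaf without insertions puts the condition $(1,1)$ on the $X$-vertex. By minimality of $l$, there are therefore $l$ leaves with insertions, each with exactly one. The leaf carrying $\tau_{s_i-1}\iota_*\delta_i$ has weight at most $s_i$, again by Theorem 2.4. Minimality of $\sum s_i$ forces equality for every $i$.

Thus exactly one splitting contributes, and its contribution is a non-zero multiple of (2.2). ∎

## 3. The symplectic manifold associated with two Zoll forms

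Let $\alpha,\alpha'$ be Zoll forms for $\xi$. Let $SM\subset T^*M$ be the symplectization, with tautological form $\lambda$ and symplectic form $d\lambda$. Each covector in $SM$ can be written as $r\alpha=r'\alpha'$. The positive functions $r$ and $r'$ generate free Hamiltonian circle actions, which lift the two Reeb flows.

Fix an integer $R_0>1$ with $R_0^{-1}r<r'<R_0r$. For $R\ge R_0$, perform symplectic cuts along both boundary components of the compact region
$$\{r\ge1,\ r'\le R\}\subset SM .$$
We obtain a closed symplectic manifold of dimension $2n+2$ with two disjoint symplectic divisors
$$N=\{r=1\}/S^1=(B,\omega),\qquad P=\{r'=R\}/S^1=(B',R\omega').$$

These triples form a smooth family in $R$. We regard them as one triple $(X,N,P)$ with a family of symplectic forms $\Omega_R$. By (G1), the Gromov–Witten invariants do not depend on $R$. We put $\Omega=\Omega_{2R_0}$, and we denote by $\nu,p\in H^2(X;\mathbb Z)$ the classes dual to $N$ and $P$.

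**Lemma 3.1.**

1. *$X\setminus P$ deformation retracts onto $N$, and $X\setminus N$ onto $P$. Every $h\in H^*(X;\mathbb Z)$ satisfies $\pi^*(h|_N)=\pi'^*(h|_P)$.*
2. *We have $p\nu=0$, $p|_N=0$, $\nu|_P=0$, $\nu|_N=-e$ and $p|_P=e'$. The class $c_1(X)-p-\nu$ restricts to $c_1(B)$ on $N$ and to $c_1(B')$ on $P$.*
3. *$[\Omega_R]=Rp-\nu$.*

*Proof.* The retractions move points along the rays of $SM$. On $X\setminus(N\cup P)\simeq M$ they induce $\pi$ and $\pi'$, which gives (1).

The normal circle bundle of $N$ is $\pi$, and that of $P$ is $\pi'$ with reversed fibres. This gives (2).

For (3), take a closed surface transverse to $N$ and $P$, remove small discs around the intersection points, and apply Stokes' theorem to $d\lambda$. In the limit, a positive intersection with $N$ contributes $-1$, and a positive intersection with $P$ contributes $R$. ∎

**Lemma 3.2.** *Let $C\ne0$ and $\langle\gamma_1,\dots,\gamma_k\rangle_C\neq0$. Then:*

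1. *$p(C)\ge0$ and $\nu(C)<R_0\,p(C)$;*
2. *if $p(C)=0$, no $\gamma_i$ restricts to zero on $N$;*
3. *if $p(C)=0$ and $B$ is adjoint-nef, then $c_1(X)(C)\le0$.*

*Proof.* By (G2), $Rp(C)-\nu(C)>0$ for all $R\ge R_0$. This gives (1).

Choose an $\Omega$-compatible $J$ which preserves $TN$ and $TP$. If $B$ is adjoint-nef, take $J=J_B$ on $N$. Let $u$ be a non-constant $J$-sphere. If $u$ lies in $P$, then $p(u)=e'(u)>0$. Otherwise $p(u)\ge0$ by positivity of intersections. If $p(u)=0$, then $\nu(u)=-\Omega(u)<0$, so $u$ lies in $N$, again by positivity of intersections.

Hence, when $p(C)=0$, all stable maps in the class $C$ lie in $N$. Now (2) follows from (G2), and (3) follows from $c_1(X)|_N=c_1(B)-e$. ∎

The main result of this section is the following.

**Proposition 3.3.** *There is a uniruled class $A\in H_2(X;\mathbb Z)$ with $p(A)=1$ and $\nu(A)\ge1$.*

*Proof.* Let $Y$ be obtained by cutting along both boundary components of $\{R_0^{-1}\le r'\le2R_0\}$. It is an $S^2$-bundle over $B'$, and its fibre class $F$ has area $2R_0-R_0^{-1}$. It has two disjoint distinguished sections, whose dual classes differ by the pull-back of $e'$. The hypersurface $\{r=1\}$ separates these sections. When we cut $Y$ along it, one of the pieces is $(X,\Omega)$.

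Choose a compatible almost complex structure on $Y$ for which the projection to $B'$ is holomorphic. A class $A$ with $q_*A=q_*F$ has intersection number $1$ with both sections, so its projection to $B'$ has zero area. Every stable map in such a class is therefore a fibre. The fibres are regular, and exactly one passes through each point. Thus
$$\sum_{q_*A=q_*F}\langle\mathrm{pt}\rangle_A^Y=1 .$$

By Proposition 2.5, $X$ has a uniruled class $A$ with
$$2R_0\,p(A)-\nu(A)<2R_0 .\tag{3.1}$$
Since $\nu(A)<R_0\,p(A)$, we get $p(A)<2$. Since $\mathrm{pt}$ restricts to zero on $N$, Lemma 3.2 gives $p(A)>0$. Hence $p(A)=1$, and (3.1) becomes $\nu(A)>0$. ∎

**Corollary 3.4.** *The surjections $\pi_1(M)\to\pi_1(B)$ and $\pi_1(M)\to\pi_1(B')$ have the same kernel. In particular, $\pi_1(B)\cong\pi_1(B')$.*

*Proof.* Take $J$ as in the proof of Lemma 3.2. By (G2), there is a stable map in the class $A$ through a point outside $N\cup P$. Let $u$ be a non-constant component through this point. It does not lie in $N$, so $p(u)\ge1$, and therefore $p(u)=1$. Thus $u$ meets $P$ exactly once, transversally.

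Removing a small disc around the intersection point shows that a fibre of $\pi'$ is contractible in $X\setminus P\simeq B$. This fibre generates the kernel of $\pi_1(M)\to\pi_1(B')$, so we have one inclusion of kernels. The other follows by exchanging $\alpha$ and $\alpha'$. ∎

## 4. Zoll forms with adjoint-nef base

In this section $B$ is adjoint-nef. No assumption is made on $B'$ until Theorem 4.4.

### 4.1 Relations between the invariants of $X$

**Lemma 4.1.** *Let $p(A)=1$, let $x\in p\,H^*(X)$ have even degree, and let $y\in H^*(X)$.*

1. *If $h\in H^2(X)$ and $h(A)=0$, then $\langle xh,y,\Gamma\rangle_A-\langle x,hy,\Gamma\rangle_A$ is a linear combination of invariants $\langle x,y',\Gamma'\rangle_{A'}$ with*
$$p(A')=1,\qquad\nu(A')>\nu(A),\qquad\deg y'\ge\deg y+2 .$$
2. *If $\eta\in H^1(X)$, then $\langle x\eta,y,\Gamma\rangle_A=\pm\langle x,\eta y,\Gamma\rangle_A$.*

*Proof.* (1) We use the relation $[x,h\mid p,y]=[x,p\mid h,y]$. By (G3) and $h(A)=0$, the terms with $A_1=0$ or $A_2=0$ add up to $\langle xh,y,\Gamma\rangle_A$ on the left and to $\langle x,hy,\Gamma\rangle_A$ on the right.

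In any other non-zero term, Lemma 3.2 shows that one of $A_1,A_2$ is a class $C\neq0$ with $p(C)=0$. The corresponding factor contains neither $x$ nor $p$, since both restrict to zero on $N$. So there are no such terms on the left. Those on the right have the form
$$\pm\langle x,p,\Gamma_1,T_\mu\rangle_{A-C}\,\langle T^\mu,h,y,\Gamma_2\rangle_C .$$
Here $\nu(C)<0$ and $c_1(C)\le0$ by Lemma 3.2, and all classes in $\Gamma_2$ have degree at least $2$ by (G3). Applying (G1) to the second factor, we find
$$\deg T_\mu=\deg y+2-2c_1(C)+\sum_{\gamma\in\Gamma_2}(\deg\gamma-2)\ \ge\ \deg y+2 .$$
The insertion $p$ can be removed from the first factor, because $p(A-C)=1$.

(2) Use the same relation with $\eta$ in place of $h$. By (G3), only the terms in which $\eta$ belongs to a factor of class $0$ survive. ∎

By Proposition 3.3 and Lemma 3.2, the function $\nu$ attains a maximum $j\ge1$ on the set of uniruled classes $A$ with $p(A)=1$. We fix such a class $A_0$ with $\nu(A_0)=j$.

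**Proposition 4.2.** *Let $p(A)=1$ and $\nu(A)\ge j$. Let $h_1,\dots,h_k\in H^2(X)$ vanish on $A$, and let $\deg y\ge2(n+1-k)$. Then, for every $\Gamma$,*
$$\langle ph_1\cdots h_k,\,y,\,\Gamma\rangle_A=\langle h_1\cdots h_k\,y,\,\Gamma\rangle_A .$$

*Proof.* We use induction on $k$, for all $A$, $y$ and $\Gamma$ at once. The case $k=0$ is (G3).

For $k>0$, apply Lemma 4.1 with $x=ph_1\cdots h_{k-1}$ and $h=h_k$. By induction, $\langle x,h_ky,\Gamma\rangle_A$ is the required right-hand side. It remains to show that $\langle x,y',\Gamma'\rangle_{A'}=0$ whenever $p(A')=1$, $\nu(A')>j$ and $\deg y'\ge2(n+2-k)$. Put
$$h_i'=h_i-\frac{h_i(A')}{\nu(A')}\,\nu .$$
These classes vanish on $A'$, and $x=ph_1'\cdots h_{k-1}'$ because $p\nu=0$. By induction,
$$\langle x,y',\Gamma'\rangle_{A'}=\langle h_1'\cdots h'_{k-1}y',\Gamma'\rangle_{A'} .$$
The first insertion on the right has degree at least $2n+2$, so it is a multiple of $\mathrm{pt}$. The invariant vanishes, since $A'$ is not uniruled by the choice of $j$. ∎

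### 4.2 Comparison of the two bases

**Proposition 4.3.** *Let $B$ be adjoint-nef and $\alpha'$ arbitrary. There is a homomorphism $\varphi:H^2(B;\mathbb Z)\to H^2(B';\mathbb Z)$ such that:*

1. *$\pi'^*\circ\varphi=\pi^*$ and $\varphi(e)=je'$;*
2. *$\int_Bx_1\cdots x_n=j\int_{B'}\varphi(x_1)\cdots\varphi(x_n)$ for all $x_i\in H^2(B;\mathbb Z)$;*
3. *every homogeneous polynomial relation between classes $\varphi(x_i)$ in $H^*(B')$ also holds between the $x_i$ in $H^*(B)$;*
4. *if $j=1$, then $\varphi(c_1(B))=c_1(B')$.*

*In particular, $\operatorname{vol}(\alpha)=j^{\,n+1}\operatorname{vol}(\alpha')$.*

*Proof.* We first show that $d:=\langle\mathrm{pt}\rangle_{A_0}\neq0$. The class $h_0=jp-\nu$ vanishes on $A_0$, and
$$ph_0^n=j^n\operatorname{vol}(\alpha')\,\mathrm{pt}.$$
Proposition 4.2 with $k=n$ gives $\langle\mathrm{pt},y,\Gamma\rangle_{A_0}=0$ whenever $\deg y>2$. So in a non-zero invariant $\langle\mathrm{pt},\Gamma\rangle_{A_0}$, every class in $\Gamma$ has degree $2$. By (G3) we get $d\ne0$, and then $c_1(A_0)=2$ by (G1).

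If $u$ is a homogeneous polynomial in classes of degree two which vanish on $A_0$, Proposition 4.2 now gives
$$\langle pu,y\rangle_{A_0}=d\int_Xuy\qquad\text{for }\deg u+\deg y=2n+2 .\tag{4.1}$$
Likewise, Lemma 4.1 (2) gives $\langle p\eta,y\rangle_{A_0}=\pm d\int_X\eta y$ for $\eta\in H^1(X)$ and $\deg y=2n+1$. Hence multiplication by $p$ is injective on $H^1(X)$.

Next we construct $\varphi$. Since $\nu\neq0$, the exact sequence of the pair $(X,X\setminus N)$ shows that $H^1(X)\to H^1(P)$ is onto. The Gysin map $H^1(P)\to H^3(X)$ sends $\eta|_P$ to $p\eta$, so it is injective. The same holds over $\mathbb Z$, since $H^1(P;\mathbb Z)$ has no torsion. The exact sequence of $(X,X\setminus P)$ therefore gives
$$0\to\mathbb Zp\to H^2(X;\mathbb Z)\to H^2(N;\mathbb Z)\to0 .$$
As $p(A_0)=1$, each $x\in H^2(B;\mathbb Z)$ has a unique extension $\tilde x\in H^2(X;\mathbb Z)$ with $\tilde x(A_0)=0$. We define $\varphi(x)=\tilde x|_P$.

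Statement (1) follows from Lemma 3.1 and $\tilde e=h_0$.

For (2), take $u=\tilde x_1\cdots\tilde x_n$ and $y=\nu$ in (4.1). By (G3) the left-hand side is $jd\int_Pu$, while the right-hand side is $d\int_Nu$.

For (3), let $u$ be a homogeneous polynomial of degree at most $n$ in the $\tilde x_i$, with $u|_P=0$. Then $pu=0$, so $u=0$ by (4.1) and Poincaré duality. Hence $u|_N=0$.

For (4), note that when $j=1$ the class $c_1(X)-p-\nu$ vanishes on $A_0$, and apply Lemma 3.1. ∎

**Theorem 4.4.** *Let $\alpha,\alpha'$ be Zoll forms for the same contact structure, both with adjoint-nef base. Then $\operatorname{vol}(\alpha)=\operatorname{vol}(\alpha')$, and there is an isomorphism $\varphi:H^2(B;\mathbb Z)\to H^2(B';\mathbb Z)$ such that*
$$\pi'^*\circ\varphi=\pi^*,\qquad\varphi(e)=e',\qquad\varphi(c_1(B))=c_1(B'),\qquad\int_Bx^n=\int_{B'}\varphi(x)^n\ \text{ for all }x.\tag{4.2}$$
*It induces an isomorphism between the subalgebras of $H^*(B)$ and $H^*(B')$ generated in degree two.*

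*Proof.* Apply Proposition 4.3 in both directions. The volumes are then equal and $j=1$. Also, $\pi^*$ and $\pi'^*$ have the same image in $H^2(M;\mathbb Z)$, so $\varphi$ is bijective by (2.1).

By Proposition 4.3 (3), $\varphi^{-1}$ induces a surjection between the two subalgebras. There is also a surjection in the opposite direction, so their dimensions agree. ∎

## 5. Zoll forms in dimension five

### 5.1 Bases which are not adjoint-nef

We begin with W. Zhang's version of Mori's cone theorem.

**Theorem 5.1** [Zh, Theorem 1.1]. *Let $J$ be a tamed almost complex structure on a closed symplectic 4-manifold $B$. The closed cone generated by the $J$-holomorphic curves is the sum of its part where $c_1\le0$ and of rays spanned by smooth rational curves. Each of these curves is a $(-1)$-curve, a fibre of an $S^2$-bundle structure on $B$, or a line in $B=\mathbb CP^2$.*

**Corollary 5.2.** *If a 4-dimensional base $B$ is not adjoint-nef, then one of the following holds:*

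a) *$B=\mathbb CP^2$, and a line has area $1$ or $2$;*

b) *$B$ is an $S^2$-bundle over a closed oriented surface $\Sigma$, with a holomorphic fibre of area $1$.*

*Proof.* For any compatible $J$, the class $e-c_1$ is negative on some $J$-sphere. It is therefore negative on one of the rational curves in Theorem 5.1. These have $c_1=1,2,3$ respectively, and their areas are positive integers. ∎

In case b), let $g$ be the genus of $\Sigma$, let $f$ be the class dual to the fibre, and put $v=\operatorname{vol}(\alpha)$. Then $e^2=v$, $ef=1$ and $f^2=0$, so $e,f$ is a basis of $H^2(B;\mathbb Z)$. From $c_1f=2$ and $c_1^2=8-8g$ we get
$$c_1(B)=2e-(v+2g-2)f .\tag{5.1}$$

If $g=0$, then $v\ge2$. Indeed, $v$ is even for the trivial bundle. On the non-trivial bundle over $S^2$, every symplectic class satisfies $e^2>(ef)^2$ (see [LM]). Thus $v+2g-2\geq0$ in all cases, with equality only for $g=0$ and $v=2$.

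**Lemma 5.3.** *If $M^5$ has one Zoll form whose base is not adjoint-nef, then for every Zoll form on $M$ the map $\pi^*:H^2(B;\mathbb Z)\to H^2(M;\mathbb Z)$ is onto.*

*Proof.* If $H^1(M;\mathbb Z)=0$, this follows from (2.1). Otherwise the given base is of type b), with $g\ge1$. For $\eta_1,\eta_2\in H^1(B)=H^1(\Sigma)$ we have $\int_Be\eta_1\eta_2=\int_\Sigma\eta_1\eta_2$. So multiplication by $e$ is injective on $H^1$, and (2.1) shows that $\pi^*f$ generates $H^2(M;\mathbb Z)$.

This generator is a product of two classes in $H^1(M;\mathbb Z)$. Such classes are pulled back from the base of any Zoll form. ∎

### 5.2 Comparison of the two bases

We can now prove the main theorem.

**Theorem 5.4.** *Let $\alpha,\alpha'$ be any two Zoll forms for the same contact structure on a closed connected 5-manifold. Then there is an isomorphism $\varphi:H^2(B;\mathbb Z)\to H^2(B';\mathbb Z)$ which preserves the intersection forms and satisfies*
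$$\pi'^*\circ\varphi=\pi^*,\qquad\varphi(e)=e',\qquad\varphi(c_1(B))=c_1(B').$$

*Proof.* If both bases are adjoint-nef, this is Theorem 4.4.

Suppose that only one of them, say $B$, is adjoint-nef. Take $\varphi$ from Proposition 4.3. By part (2) of that proposition, $j$ divides every value of the intersection form of $B$. This form is unimodular and has positive rank, so $j=1$. Lemma 5.3 and (2.1) show that $\varphi$ is bijective.

Finally, suppose that neither base is adjoint-nef. In case a) of Corollary 5.2, $H^2(M;\mathbb Z)$ is cyclic of order equal to the area of a line. In case b) it is infinite cyclic. So the two bases are of the same type. In case a) the areas agree, and we let $\varphi$ match the classes of lines.

In case b) the genera agree, since $b_1(M)=2g$. Both $\pi^*f$ and $\pi'^*f'$ generate $H^2(M;\mathbb Z)$, so $\pi'^*f'=\pm\pi^*f$. Both first Chern classes pull back to $c_1(\xi)$. Hence (5.1) gives, with the same sign,
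$$v+2g-2=\pm(v'+2g-2).$$
It follows that $v=v'$, and that the sign is positive unless $g=0$ and $v=2$. In that last case we can make it positive by replacing $f'$ with $e'-f'$, which changes neither the intersection numbers nor (5.1). Now put $\varphi(e)=e'$ and $\varphi(f)=f'$. ∎

**Corollary 5.5.** *All Zoll forms for a given contact structure on a closed 5-manifold have the same volume, and hence the same systolic ratio. If the base of one of them is simply connected, then any two bases are related by an orientation-preserving homeomorphism which preserves $e$ and $c_1$.*

*Proof.* The first statement is immediate from Theorem 5.4. In the second, all bases are simply connected by Corollary 3.4. By Freedman's theorem [Fr], every isometry between the intersection forms of smooth closed simply connected 4-manifolds is induced by a homeomorphism. ∎

## 6. Equivalences of Boothby–Wang manifolds

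### 6.1 The case of rational surfaces

Let $(B,\omega)$ be a closed simply connected symplectic 4-manifold with $c_1\cdot[\omega]>0$. We use three known facts.

i) $B$ is a blow-up of $\mathbb CP^2$ or $S^2\times S^2$ ([Liu], [OO]). A symplectic form on either of these two manifolds is determined up to symplectomorphism by the area of a line, respectively by the areas of the two factors (see [LM]).

ii) Two one-point blow-ups of $B$ of the same size are symplectomorphic [Mc2].

iii) An integral class $E$ with $E^2+c_1E\ge0$ and $[\omega]E>0$ is represented by a possibly reducible $J$-holomorphic curve, for every compatible $J$. This follows from the wall-crossing formula [LL] and Taubes' theorem [Ta], since $-c_1-E$ has negative area.

**Lemma 6.1.** *Let $B,B'$ be two such manifolds, with integral symplectic classes $e,e'$. If some isometry $\varphi:H^2(B;\mathbb Z)\to H^2(B';\mathbb Z)$ preserves the symplectic class and $c_1$, then $B$ and $B'$ are symplectomorphic.*

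*Proof.* We use induction on $b_2$. The set
$$\mathcal E=\{E\in H^2(B;\mathbb Z):E^2=-1,\ c_1E=1,\ eE>0\}$$
contains the classes of all symplectic exceptional spheres, and $\varphi$ maps it onto the corresponding set for $B'$. If $\mathcal E$ is empty, both manifolds are minimal and i) applies.

Otherwise choose $E\in\mathcal E$ of least area, and represent it by a $J$-curve for generic $J$. Since $E^2<0$, some irreducible component has negative self-intersection. For generic $J$ such a component is an exceptional sphere. By minimality of the area, it is the whole curve. The same argument applies to $\varphi(E)$.

Blow down these two spheres. The new lattice is $E^\perp$, with first Chern class $c_1+E$ and symplectic class $e+(eE)E$. The product of these two classes is $c_1e+eE>0$. By induction the blow-downs are symplectomorphic, and ii) completes the proof. ∎

**Theorem 6.2.** *Let $\alpha$ be a Zoll form on a closed 5-manifold $M$ whose base is simply connected and satisfies $c_1(B)\cdot e>0$. For every Zoll form $\alpha'$ defining the same contact structure, there is a diffeomorphism $\Psi$ of $M$ with $\Psi^*\alpha'=\alpha$.*

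*Proof.* By Corollary 3.4, Theorem 5.4 and Lemma 6.1, the bases are symplectomorphic. Over a simply connected manifold, a circle bundle with connection is determined by its curvature. So the symplectomorphism lifts to the required $\Psi$. ∎

In particular, the contact structure over $S^2\times S^2$ determines the unordered pair of areas, in agreement with the answer to Lerman's question in [Pa] and [BP].

The theorem also separates $S^2\times S^2$ with areas $(5,4)$ from $\mathbb CP^2\#\overline{\mathbb CP}{}^2$ with $e=7H-3E$. Both have $e^2=40$ and $c_1e=18$, and they give equivalent almost contact structures on $S^2\times S^3$. These are the structures $\mathcal D_{5,5,4,4}$ and $\mathcal D_{3,7,4,4}$ of [BP]. So the sufficient condition for equivalence in Theorem 2 of the arXiv version of that paper must be read with the even and odd Hirzebruch surfaces kept apart.

### 6.2 The case of projective manifolds

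An ample line bundle $L$ on a projective manifold $B$ defines a Boothby–Wang manifold with $e=c_1(L)$. If $L$ is the hyperplane bundle of an embedding, this is the contact link of the affine cone over $B$. The volume is then the degree of $B$, which is the multiplicity of the vertex.

**Corollary 6.3.** *Suppose that the cones over two smooth projective varieties have contactomorphic links. If the varieties are surfaces, they have the same Hilbert polynomial. In any dimension, if $K+L$ is nef for both, they have the same degree.*

*Proof.* For surfaces, the numbers $e^2$, $c_1e$, $c_1^2$ and $c_2=2-2b_1+b_2$ agree by Theorem 5.4, and we apply the Riemann–Roch formula. The second statement follows from Theorem 4.4. ∎

Likewise, Fano manifolds with contactomorphic canonical circle bundles have the same anticanonical degree, since for them $e=c_1$.

**Example 6.4.** K3 surfaces with primitive polarizations of degrees $2,4,6,\dots$ give contact structures on $\#21(S^2\times S^3)$ with $c_1=0$. These are equivalent as almost contact structures [Ha], and Hamilton's criterion does not separate them. By Corollary 5.5, no two of them are contactomorphic.

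### 6.3 The case of full flag manifolds

Let $G$ be a compact simply connected semisimple Lie group with maximal torus $T$, and let $\theta$ be a regular dominant weight. The homogeneous manifold $M(G,\theta)=G/\ker\theta$ has an invariant Zoll form, whose base is the coadjoint orbit $G/T$ of $\theta$. We identify $H^2(G/T;\mathbb Z)$ with the weight lattice. Then $e=\theta$ and $c_1=2\rho$, the sum of the positive roots.

**Theorem 6.5.** *Suppose that $\theta-2\rho$ and $\theta'-2\rho'$ are dominant. Then $M(G,\theta)$ and $M(G',\theta')$ are contactomorphic if and only if there is an isomorphism $G\to G'$ which carries $T$ to $T'$ and $\theta$ to $\theta'$.*

*Proof.* The condition is clearly sufficient. Conversely, dominant weights are nef, so both bases are adjoint-nef and Theorem 4.4 applies. By [BH],
$$\int_{G/T}x^n=n!\prod_{\beta>0}\frac{\langle x,\beta^\vee\rangle}{\langle\rho,\beta^\vee\rangle}.$$
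The transpose of $\varphi$ is an isomorphism of coroot lattices. By (4.2) and unique factorization, it matches the lines spanned by coroots. Coroots are primitive in the coroot lattice, so it maps coroots bijectively onto coroots. Hence it is an isomorphism of root systems, and it is induced by an isomorphism of the groups. Finally, $\varphi(\theta)=\theta'$ by (4.2). ∎
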